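\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[left=25mm,right=25mm,top=35mm,bottom=38mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ct}{ct}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the Frobenius criterion for local stability]
{On the Frobenius criterion for base change of local stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local stability, log canonical singularities,
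Frobenius base change, Cartier operator}

\begin{document}
\begin{abstract}
Hu and Zong proved that a family over a curve germ in characteristic
$p>0$ is locally stable after every finite base change once it is
locally stable after every Frobenius base change. We give a short proof
of their theorem in its full generality. It rests on one inequality:
the log discrepancy of a valuation on the $n$th Frobenius pullback is at
most the average, with weights $p^{-n}$ and $1-p^{-n}$, of its log
discrepancies on the original family and on an arbitrary finite
pullback. The inequality is obtained by composing two constant-term maps
in both orders. No ramification theory or foliation theory is needed,
and all covers and all divisors are treated at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A class of families can serve in a moduli problem only if it is closed
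under pullback. For one-parameter families the usual condition is local
stability, which asks that the total space and the closed fiber form a
log canonical pair. This condition survives finite base change in
characteristic zero. In characteristic $p$, at least for nonproper
families, a Frobenius pullback can destroy it \cite[Section~3]{HZ26}.

Hu and Zong showed that Frobenius pullbacks are the only obstruction.
The existing arguments go through the ramification of the given cover
and compare it with the inseparable ramification in the Frobenius tower.
We show that neither has to be computed. The theorem follows from an
inequality between three log discrepancies in which no invariant of the
cover appears.

\subsection{The main theorem}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and
$(C,c)$ is the spectrum of the local ring of a smooth $k$-curve at a
closed point. A \emph{family} is a flat separated morphism $X\to C$ with
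geometrically integral generic fiber, obtained by localizing a morphism
of finite type; thus $X$ is integral and essentially of finite type
over $k$. Its scheme-theoretic closed fiber is denoted by $D$.

A \emph{finite base change} $(C',c')\to(C,c)$ is the germ, at a point
$c'$ over $c$, of a finite dominant morphism of smooth curves. We put
\[
 X'=X\times_C C',\qquad D'=X'_{c'},
\]
without normalizing. When $C'$ is the normalization $C_n$ of $C$ in
$k(C)^{1/p^n}$, we write $(X_n,D_n)$ for this pair. A log canonical pair
is required to have normal total space and $\Q$-Cartier log canonical
divisor. Its log discrepancies must be nonnegative at all divisors over
it, including those that dominate the base.

\begin{theorem}[{Hu--Zong \cite[Theorem~1.1]{HZ26}}]\label{thm:main}
For a family $X\to C$, these three conditions are equivalent.
\begin{enumerate}
\item[(i)] $(X',D')$ is log canonical for every finite base change.
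\item[(ii)] $(X',D')$ is log canonical for every purely inseparable
 finite base change.
\item[(iii)] $(X_n,D_n)$ is log canonical for all $n\geq0$.
\end{enumerate}
\end{theorem}

As in \cite{HZ26}, the family need not be proper, and its dimension and
Cartier index are arbitrary.

\subsection{Relation to previous work}

The criterion originates in Hu--Zong \cite{HZ20}, where wild covers of
degree $p$ are studied through successive partial normalizations.
Posva \cite[Theorem~5.1]{Posva} reproved the Artin--Schreier case for
strongly locally stable families of pairs. He compares ramification
invariants of discrete valuation rings, and argues separately for
divisors that do and do not become tame in the Frobenius tower.
Benozzo--Posva \cite[Theorem~1.0.2]{BP} reach arbitrary covers by Galois
closure and descent, under a hypothesis on a whole class of families.

The closest work, and the simplest earlier proof known to us, is
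\cite[Sections~4--6]{HZ26}. There the cover is split into a Frobenius
part and a separable part. The separable part is controlled by a
discrepancy formula involving two differents. Adjunction for height-one
foliations and a recurrence for fiber multiplicities then show that a
negative log discrepancy would diverge in the Frobenius tower of $X'$.
We keep the idea of following one valuation up a Frobenius tower, and
the preliminary Lemma~\ref{lem:pullback} is close to
\cite[Lemma~2.1 and Proposition~4.1]{HZ26}. The splitting of the cover,
the differents, the foliations, the multiplicities and the tower of $X'$
all disappear. Their place is taken by Lemma~\ref{lem:constant} and
Proposition~\ref{prop:convexity}.

Two further ideas are borrowed. Lemma~\ref{lem:constant} is a version,
for a single differential form, of a formula for log discrepancies due to
Cascini, Musta\c{t}\u{a} and Schwede. That formula is recorded and
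developed by Canton \cite[Proposition~1.1]{Canton}, and the method goes
back to Hara--Watanabe \cite{HW}. Factoring the Cartier operator through
a relative one that commutes with base change is also a known technique;
see Patakfalvi--Schwede--Zhang \cite{PSZ} and
Carvajal-Rojas--St\"abler \cite[Lemma~3.2]{CS}. What appears to be new
is the use of two such factorizations to obtain
\eqref{eq:intro-convexity} below.

No result from these papers is assumed. Besides standard facts on
fields, valuations and normal schemes, we use only the existence of the
Cartier operator on a function field.

\subsection{Outline of the proof}

Let $v$ be the valuation of a prime divisor over $X'$, and put $q=p^n$.
It induces valuations on $k(X)$ and $k(X_n)$, which we do not rescale.
We prove that the three log discrepancies satisfy
\begin{equation}\label{eq:intro-convexity}
 A(v;X_n,D_n)\leq\frac1q\,A(v;X,D)+\Bigl(1-\frac1q\Bigr)A(v;X',D').
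\end{equation}
Under (iii) the left side is nonnegative, and the right side tends to
$A(v;X',D')$ as $n\to\infty$. This gives (i).

Up to a common shift and a common factor, each log discrepancy in
\eqref{eq:intro-convexity} is the largest value of $v$ on a $q$th root
with constant term one. On $X$, the constant term is taken first in the
fiber variables and then in the base variable. On $X_n$, the same two
operations occur in the opposite order, and the contribution of the base
is divided by $q$. These two relations determine the contribution of the
fiber variables, and that contribution is a lower bound on every $X'$.

\subsection{Organization}

Section~\ref{sec:preliminaries} expresses the log discrepancies of all
pullbacks through differential forms. Section~\ref{sec:constant} proves
the inequality for these forms. Section~\ref{sec:proof} deduces the
theorem and shows that the weight $1/q$ is optimal.

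\section{Preliminaries and conventions}\label{sec:preliminaries}

For a tuple $y=(y_1,\ldots,y_N)$ of nonzero functions we write
\[
 \dlog y=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_N}{y_N}.
\]
A \emph{separating basis} means a separating transcendence basis. If $y$
is a separating basis of a function field $M/k$ and $q=p^n$, then the
monomials
\begin{equation}\label{eq:p-basis}
 y^{I/q}=y_1^{I_1/q}\cdots y_N^{I_N/q},\qquad 0\leq I_1,\ldots,I_N<q,
\end{equation}
form a basis of $M^{1/q}$ over $M$, because $k$ is perfect.

\subsection{Fiber products and canonical divisors}

Put $K=k(C)$, $K'=k(C')$ and $L=k(X)$. Choose uniformizers $t$ on $C$ and
$u$ on $C'$. Since $X'$ is flat over $C'$ with integral generic fiber,
it is integral, with function field $L'=L\otimes_KK'=LK'$.
Geometric integrality also makes $L/K$ separable. We fix a separating
basis $x=(x_1,\ldots,x_d)$ of $L/K$. Then $(x,t)$ and $(x,u)$ are
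separating bases of $L/k$ and $L'/k$.

On $C_n$ we use the uniformizer $t^{1/q}$, and we write
\[
 L_n=k(X_n)=LK^{1/q}=L(t^{1/q})\subseteq L^{1/q}.
\]
A purely inseparable extension of $K$ of degree $q$ lies in $K^{1/q}$,
which also has degree $q$. So the $C_n$ are exactly the purely
inseparable finite base changes, and (ii) is equivalent to (iii).

\begin{lemma}\label{lem:pullback}
Assume \textup{(iii)}, and let $g\colon X'\to X$ be the projection for a
finite base change. Then $X'$ is normal. With $K_X=\dv(\dlog(x,t))$ and
$K_{X'}=\dv(\dlog(x,u))$, one has
\begin{equation}\label{eq:pullback}
 K_{X'}+D'=g^*(K_X+D).
\end{equation}
In particular, the left side is $\Q$-Cartier.
\end{lemma}

\begin{proof}
The coefficients of $D$ are at most one because $(X,D)$ is log canonical,
and a Cartier divisor on a normal scheme has no embedded points. Hence
$D$ is reduced, and so is $D'\cong D$. The generic fiber of $X$ stays
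normal over every finite purely inseparable extension of $K$. It is
therefore geometrically normal \cite[Proposition~6.7.7]{EGA}.

Thus, for an affine open $\Spec S\subseteq X'$, the ring $S[1/u]$ is
normal and $S/uS$ is reduced. Write an element of $L'$ integral over $S$
as $b/u^j$, with $b\in S$ and $j\geq0$ minimal. If $j>0$, its integral
equation puts a power of $b$ in $uS$. Then $b\in uS$, against
minimality. So $X'$ is normal.

Let $\xi'\in X'$ have codimension one. So does $\xi=g(\xi')$, since $g$
is flat with finite fibers. Either $\xi$ is a generic point of the
reduced $k$-scheme $D$, or it has codimension one in the geometrically
normal generic fiber. In both cases $X\to C$ is essentially smooth at
$\xi$. Write $\dlog x=a\omega$ in $\Omega^d_{L/K}$, where $a\in L^\times$
and $\omega$ generates $\Omega^d_{X/C}$ at $\xi$. By smoothness,
$\omega\wedge dt$ and $g^*\omega\wedge du$ generate the canonical
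sheaves at $\xi$ and $\xi'$. Since
\[
 \dlog(x,t)=\frac at\,\omega\wedge dt,\qquad
 \dlog(x,u)=\frac au\,g^*\omega\wedge du,
\]
the function $a$ is a local equation both for $K_X+D$ at $\xi$ and for
$K_{X'}+D'$ at $\xi'$. This proves \eqref{eq:pullback}.
\end{proof}

\subsection{Valuations and orders of forms}

Let $M/k$ be a function field of transcendence degree $N$. A real
valuation $v$ of $M$, trivial on $k$, is \emph{divisorial} if its residue
field $\kappa$ has transcendence degree $N-1$. This property passes up
and down finite extensions of $M$, since the residue extensions are
algebraic.

Let $V$ be normal, integral and essentially of finite type over $k$,
with function field $M$. The divisorial valuations with a center on $V$
are the valuations $v=\lambda\ord_E$, where $\lambda>0$ and $E$ is a
prime divisor over $V$. Indeed, given $v$, take $N-1$ functions with
algebraically independent residues and normalize the closure of their
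graph in $V\times(\mathbb P^1)^{N-1}$. The center of $v$ on this model is
a divisor.

Call $z=(z_1,\ldots,z_N)$ \emph{adapted to $v$} if $z_1$ is a uniformizer
of the valuation ring $\cO_v$ and $z_2,\ldots,z_N$ lift a separating basis
of $\kappa/k$. The $dz_i$ then form a basis of $\Omega_{\cO_v/k}$, so $z$
is a separating basis of $M/k$. The \emph{logarithmic order} of a nonzero
form $\theta\in\Omega^N_{M/k}$ is
\begin{equation}\label{eq:order}
 w(\theta)=\lambda\,(\ord_E\theta+1)=v(\theta/\dlog z).
\end{equation}

For a pair $(V,B)$ we put $A(v;V,B)=\lambda\,(a(E;V,B)+1)$, where $a$ is
the usual discrepancy. Suppose that $K_V=\dv(\theta)$ and that
$m(K_V+B)=\dv(h)$ near the center of $v$. The definition of the
discrepancy then reads
\begin{equation}\label{eq:discrepancy}
 A(v;V,B)=w(\theta)-\frac{v(h)}m.
\end{equation}

\section{Constant terms and a convexity inequality}\label{sec:constant}

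Fix $q=p^n$ with $n\geq1$. A valuation of a field extends uniquely to its
perfect closure, by $v(f^{1/p})=v(f)/p$. We keep the letter $v$ for this
extension and for its restrictions to subfields.

\subsection{The size of a linear map}

Let $M_0\subseteq M_1$ be fields on which $v$ is defined. For a nonzero
$M_0$-linear map $\phi\colon M_1\to M_0$, set
\[
 \nu(\phi)=\sup\{v(f):\phi(f)=1\}\in\mathbb R\cup\{+\infty\}.
\]
Define $\phi^{1/q}\colon M_1^{1/q}\to M_0^{1/q}$ by
$f\mapsto\phi(f^q)^{1/q}$. If $\psi\colon M_2\to M_1$ is a nonzero
$M_1$-linear map on a further valued extension, then
\begin{equation}\label{eq:rules}
 \nu(\phi^{1/q})=\frac{\nu(\phi)}q,\qquad
 \nu(\phi\circ\psi)=\nu(\phi)+\nu(\psi).
\end{equation}
The first rule is immediate. For the second, linearity shows that the
supremum of $v$ on $\psi^{-1}(b)=b\,\psi^{-1}(1)$ is $v(b)+\nu(\psi)$ for
$b\neq0$. Now take the supremum over all $b$ with $\phi(b)=1$.

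\subsection{Constant terms compute logarithmic orders}

For a separating basis $y$ of a function field $M/k$, the basis
\eqref{eq:p-basis} defines the \emph{constant term}
\[
 \ct_y\colon M^{1/q}\longrightarrow M,\qquad
 \sum_I a_Iy^{I/q}\longmapsto a_0.
\]

We use Cartier's theorem in top degree
(\cite{Cartier}; see \cite[Theorem~7.2]{Katz}): \emph{there is an
additive map $\cC\colon\Omega^N_{M/k}\to\Omega^N_{M/k}$ that kills exact
forms and satisfies $\cC(a^p\dlog y)=a\dlog y$ for every $a\in M$ and
every separating basis $y$.} The form $a^py^I\dlog y$ is exact whenever
some entry of $I$ is prime to $p$. Applying $\cC$ termwise $n$ times
therefore gives
\begin{equation}\label{eq:cartier}
 \cC^n(f^q\dlog y)=\ct_y(f)\dlog y\qquad(f\in M^{1/q}).
\end{equation}

\begin{lemma}\label{lem:constant}
For every divisorial valuation $v$ and separating basis $y$ of $M/k$,
\[
 \nu(\ct_y)=\Bigl(1-\frac1q\Bigr)\,w(\dlog y).
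\]
\end{lemma}

\begin{proof}
Let $z$ be adapted to $v$. We first show that $\nu(\ct_z)=0$. For
$f=\sum_Ia_Iz^{I/q}$, write
\[
 f^q=\sum_{i=0}^{q-1}b_iz_1^i,\qquad
 b_i=\sum_{I:\,I_1=i}a_I^q\,z_2^{I_2}\cdots z_N^{I_N}.
\]
The residues of the monomials in $z_2,\ldots,z_N$ are linearly
independent over $\kappa^q$, so $v(b_i)=q\min_{I_1=i}v(a_I)$. Hence the
nonzero terms $b_iz_1^i$ have distinct values modulo
$q\,v(z_1)\mathbb Z$, and $v(f^q)\leq v(b_0)\leq q\,v(a_0)$. Thus $a_0=1$
forces $v(f)\leq0$, with equality for $f=1$.

Now write $\dlog y=J\dlog z$. Since
$f^q\dlog y=(J^{1/q}f)^q\dlog z$, formula \eqref{eq:cartier} for $y$ and
for $z$ gives
\[
 \ct_y(f)=\ct_z\bigl(J^{1/q-1}f\bigr).
\]
Therefore $\nu(\ct_y)=\nu(\ct_z)+(1-1/q)\,v(J)$, and $v(J)=w(\dlog y)$ by
\eqref{eq:order}.
\end{proof}

\subsection{Two factorizations}

We return to the fields $L$, $L_n$ and $L'$, viewed inside the perfect
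closure of $L'$. A divisorial valuation $v$ of $L'$ is divisorial on $L$
and on $L_n$, because $L'/L$ and $L_n/L$ are finite. Put $s=t^{1/q}$ and
\begin{equation}\label{eq:three-orders}
 w_0=w(\dlog(x,t)),\qquad w_n=w(\dlog(x,s)),\qquad w'=w(\dlog(x,u)),
\end{equation}
computed in $L$, $L_n$ and $L'$ respectively.

\begin{proposition}[Convexity]\label{prop:convexity}
For every finite base change and every divisorial valuation of $L'$,
\[
 w_n\leq\frac1q\,w_0+\Bigl(1-\frac1q\Bigr)w'.
\]
\end{proposition}

\begin{proof}
The monomials $x^{I/q}s^j$, with $j$ and all entries of $I$ in
$\{0,\ldots,q-1\}$, form a basis of $L^{1/q}$ over $L$. So the $x^{I/q}$
form a basis of $L^{1/q}$ over $L_n=L(s)$, and the $s^j$ form a basis of
$L_n$ over $L$. Let
\[
 \psi\colon L^{1/q}\longrightarrow L_n,\qquad
 \pi\colon L_n\longrightarrow L
\]
take the coefficient of $1$ in these bases. The constant terms of $L$
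and of $L_n$ factor as
\[
 \ct_{(x,t)}\colon L^{1/q}\xrightarrow{\ \psi\ }L_n
   \xrightarrow{\ \pi\ }L,
 \qquad
 \ct_{(x,s)}\colon L_n^{1/q}\xrightarrow{\ \pi^{1/q}\ }L^{1/q}
   \xrightarrow{\ \psi\ }L_n.
\]
The first factorization is clear. For the second, $\pi^{1/q}$ is linear
over $L^{1/q}\supseteq L_n$, and it sends $x^{I/q}s^{j/q}$ to $x^{I/q}$
if $j=0$ and to zero otherwise. By Lemma~\ref{lem:constant} and
\eqref{eq:rules},
\[
 \Bigl(1-\frac1q\Bigr)w_0=\nu(\psi)+\nu(\pi),\qquad
 \Bigl(1-\frac1q\Bigr)w_n=\nu(\psi)+\frac{\nu(\pi)}q.
\]
In particular $\nu(\psi)$ and $\nu(\pi)$ are finite. Eliminating
$\nu(\pi)$ gives
\begin{equation}\label{eq:relative}
 \nu(\psi)=w_n-\frac{w_0}q.
\end{equation}

Suppose that $\psi(f)=1$. Then $f=1+\sum_{I\neq0}a_Ix^{I/q}$ with
\[
 a_I\in LK^{1/q}\subseteq L'(K')^{1/q}=\bigoplus_{j=0}^{q-1}L'u^{j/q}.
\]
Expanding the $a_I$ shows that $f$, as an element of $(L')^{1/q}$,
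satisfies $\ct_{(x,u)}(f)=1$. Consequently
\[
 \nu(\psi)\leq\nu(\ct_{(x,u)})=\Bigl(1-\frac1q\Bigr)w',
\]
again by Lemma~\ref{lem:constant}. Together with \eqref{eq:relative},
this is the assertion.
\end{proof}

\section{Proof of the base-change criterion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii), and we saw in Section~\ref{sec:preliminaries}
that (ii) is equivalent to (iii). Assume (iii) and fix a finite base
change. By Lemma~\ref{lem:pullback}, $X'$ is normal and $K_{X'}+D'$ is
$\Q$-Cartier. Let $F$ be any prime divisor over $X'$, and put $v=\ord_F$.

Choose an affine open $\Spec R\subseteq X$ that contains the image of the
generic point of the center of $F$, and on which $m(K_X+D)=\dv(h)$ for
some $m\geq1$ and $h\in L^\times$. The valuation $v$ is nonnegative on
$R$, hence on $R^{1/q}$ for each $q=p^n$. The latter ring contains the
coordinate ring of the preimage of $\Spec R$ in $X_n$. Thus $v$ has
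centers on $X$, $X_n$ and $X'$, all lying over $\Spec R$.

Apply \eqref{eq:pullback} to $X_n$ and to $X'$. It shows that the same
$m$ and $h$ can be used in \eqref{eq:discrepancy} for all three pairs.
Their log discrepancies at $v$ are therefore the three numbers
\eqref{eq:three-orders}, each decreased by $v(h)/m$. The weights in
Proposition~\ref{prop:convexity} add up to one, so for every $n\geq1$
\[
 0\leq A(v;X_n,D_n)\leq p^{-n}A(v;X,D)+(1-p^{-n})\,A(v;X',D').
\]
The two log discrepancies on the right do not depend on $n$. Letting
$n\to\infty$ gives $A(v;X',D')\geq0$. Hence $(X',D')$ is log canonical.
\end{proof}

\begin{remark}[Boundaries]
Let $\Delta$ be an effective $\Q$-divisor on $X$, with flat pullbacks
$\Delta_n$ and $\Delta'$, and suppose that every $(X_n,D_n+\Delta_n)$ is
log canonical. The proof of Lemma~\ref{lem:pullback} still shows that
$X'$ is normal, and its computation in codimension one gives
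$K_{X'}+D'+\Delta'=g^*(K_X+D+\Delta)$. Taking for $h$ a local equation of
$m(K_X+D+\Delta)$ in the argument above, we find that $(X',D'+\Delta')$
is log canonical.
\end{remark}

\begin{example}[The weight is optimal]
Let $C=\Spec k[t]_{(t)}$, $X=\mathbb A^1_x\times C$ and $C'=C_r$. Let $v$
be the extension to $L'$ of the order of vanishing along the divisor
$x^{p^r}=t$ on $X$. For $0\leq n\leq r$ we have
\[
 x^{p^r}-t=\bigl(x^{p^{r-n}}-t^{1/p^n}\bigr)^{p^n}.
\]
So $v$ is $p^{-n}$ times the order along a prime divisor of $X_n$ that is
not a component of $D_n$, and $A(v;X_n,D_n)=p^{-n}$. Fix $n$. If
\eqref{eq:intro-convexity} held for all covers and valuations with a
number $\varepsilon$ in place of $1/q$, then
$p^{-n}\leq\varepsilon+(1-\varepsilon)p^{-r}$ for all $r\geq n$. This
forces $\varepsilon\geq p^{-n}$.
\end{example}

\end{document}
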